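\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}

\begin{document}
\title[$L^p$-perturbations in every dimension]{Existence and nonexistence of extremals for the Trudinger--Moser--Adams inequality on $\R^n$ under $L^p$-perturbations: all dimensions and all exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\ge1$ and $p>0$ we study the attainability of
\[
S_n(\lambda,p)=\sup_{\|(-\Delta)^{n/4}u\|_2^2+\|u\|_2^2\le1}\int_{\R^n}\bigl(e^{\beta_nu^2}-1-\lambda|u|^p\bigr)dx,
\]
where $\beta_n$ is the critical exponent. The case $n=2$, $p\ge2$ was settled by Chen, Jiang, Lu and Zhu and, at the thresholds, by Guo and Liu. We show that for $0<p\le2$, in every dimension, concentration destroys the extremals beyond a finite threshold. An extremal still exists at that threshold, and we compute the supremum beyond it. For $p>2$ there is a finite threshold, caused by vanishing, if and only if $n\ge3$, or $n=2$ and $p\le4$. For $n\le2$ extremals exist at all thresholds. In large dimensions the vanishing thresholds for $2\le p\le4$ are explicit and carry no extremal.
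\end{abstract}
\maketitle

\section{Introduction}

Moser \cite{Mo} proved that $\int_\Omega e^{4\pi u^2}dx$ is bounded on the unit ball of $H_0^1(\Omega)$ for every bounded $\Omega\subset\R^2$, and Adams \cite{Ad} found the sharp exponents for derivatives of higher order. On the whole space, the inequality with quadratic exponent reads
\begin{equation}\label{TMA}
\sup_{\|u\|_H\le1}\int_{\R^n}\bigl(e^{\beta_nu^2}-1\bigr)dx<\infty,\qquad
\|u\|_H^2=\|(-\Delta)^{n/4}u\|_2^2+\|u\|_2^2,
\end{equation}
where $u\in H^{n/2}(\R^n)$ is real valued and $\beta_n=(2\pi)^n/|B_1|$. Thus $\beta_1=\pi$, $\beta_2=4\pi$ and $\beta_4=32\pi^2$. It is due to Ruf \cite{Ruf} for $n=2$, to Lam and Lu \cite{LL} for $n=4$, to Iula, Maalaoui and Martinazzi \cite{IMM} for $n=1$, and to Fontana and Morpurgo \cite{FM} in general.

Extremals for Moser's inequality were first found by Carleson and Chang \cite{CC}. Lower order terms can destroy them through concentration, see \cite{Th,IMNS,Ha}. On the whole space a maximizing sequence may also vanish, as Ishiwata \cite{Is} discovered. Both effects are present in the problem
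\[
S_n(\lambda,p)=\sup_{\|u\|_H\le1}\int_{\R^n}\bigl(e^{\beta_nu^2}-1-\lambda|u|^p\bigr)dx .
\]

For $p=2$, $\lambda<\beta_n$ and $n\in\{2,4\}$, Chen, Lu and Zhu \cite{CLZ} found a threshold $\lambda_*$ below which vanishing prevents attainment. Mancini and Martinazzi \cite{MM} proved attainment for $n=1$ and $\lambda=0$. Our starting point is the planar classification of Chen, Jiang, Lu and Zhu \cite{CJLZ}. They showed that $S_2(\lambda,p)$ is always attained if $p>4$, and that for $2\le p\le4$ attainment stops at a finite threshold $\lambda^*$. Guo and Liu \cite{GL} then proved attainment at all these planar thresholds. They also pointed out that the value of $S_2(\lambda,2)$ for large $\lambda$, given as $\pi e$ in \cite{CJLZ}, is Nguyen's level $4\pi e^{1-2\gamma}$ \cite{Ng}, where $\gamma$ is Euler's constant.

The arguments of \cite{CJLZ} rest on the P\'olya--Szeg\H o inequality and on a radial second order equation. Neither is available for $n\ge3$, and the operator is nonlocal for odd $n$. In this paper we use a different method, which covers every $n\ge1$ and every $p>0$. When $p<2$ we always assume $\lambda>0$, since $S_n(\lambda,p)=+\infty$ for $\lambda<0$. The functional then equals $-\infty$ outside $L^p$.

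With $\psi=\Gamma'/\Gamma$, put
\[
d_n=\frac{2\beta_n}{n!}\,e^{\frac n2(\psi(n)+\psi(1))},\qquad
\sigma_n=\frac{n^2}4\Bigl(\psi'\bigl(\tfrac n2\bigr)-\psi'(n)\Bigr),\qquad
\cB_n=\sup_{u\ne0}\frac{\|u\|_4^4}{\|(-\Delta)^{n/4}u\|_2^2\|u\|_2^2}.
\]
For example, $d_1=2\pi e^{-\gamma}$, $d_2=4\pi e^{1-2\gamma}$ and $\sigma_2=1$. The thresholds below depend on $n$ and $p$.

\begin{theorem}\label{T1}
Let $p>2$.
\begin{enumerate}
\item If $n=1$, or if $n=2$ and $p>4$, then $S_n(\lambda,p)$ is attained for every $\lambda\in\R$.
\item In all other cases there is $\lambda^*\in\R$ such that $S_n(\lambda,p)$ is attained for $\lambda<\lambda^*$, while for $\lambda>\lambda^*$ it equals $\beta_n$ and is not attained. If $p>4$, then $S_n(\lambda^*,p)$ is attained. If $p<4$, then $\lambda^*\ge0$, and $S_n(\lambda^*,p)$ is attained if and only if \eqref{TMA} has an extremal.
\end{enumerate}
\end{theorem}

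\begin{theorem}\label{T2}
Let $n\ge1$.
\begin{enumerate}
\item There are finite numbers $\lambda_*\le\beta_n-\frac12\beta_n^2\cB_n$ and $\lambda^*>\beta_n+\sigma_nd_n$ such that $S_n(\lambda,2)$ is attained for $\lambda_*<\lambda\le\lambda^*$. It is not attained for $\lambda<\lambda_*$, where it equals $\beta_n-\lambda$, nor for $\lambda>\lambda^*$, where it equals $d_n$.
\item If $0<p<2$, there is $\lambda^*\in(0,\infty)$ such that $S_n(\lambda,p)$ is attained for $0<\lambda\le\lambda^*$, while for $\lambda>\lambda^*$ it equals $d_n$ and is not attained.
\end{enumerate}
\end{theorem}

The only pairs $(\lambda,p)$ not yet decided are $(\lambda_*,2)$ and, for $n\ge2$ and $2<p\le4$, $(\lambda^*,p)$. There the answer depends on the dimension.

\begin{theorem}\label{T3}
If $n\le2$, the supremum is attained at these pairs. There is $n_0$ such that for $n\ge n_0$ it is attained at none of them, and
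\[
\lambda_*=\beta_n-\tfrac12\beta_n^2\cB_n,\qquad
\lambda^*=0\quad(2<p<4),\qquad
\lambda^*=\tfrac12\beta_n^2-\beta_n/\cB_n\quad(p=4).
\]
In particular, for $n\ge n_0$ the supremum in \eqref{TMA} equals $\beta_n$ and is not attained.
\end{theorem}

The set of $\lambda$ for which an extremal exists is therefore as follows.
\begin{center}\small
\begin{tabular}{@{}lllll@{}}
\toprule
&$n=1$&$n=2$&$3\le n<n_0$&$n\ge n_0$\\
\midrule
$0<p<2$ ($\lambda>0$)&$(0,\lambda^*]$&$(0,\lambda^*]$&$(0,\lambda^*]$&$(0,\lambda^*]$\\
$p=2$&$[\lambda_*,\lambda^*]$&$[\lambda_*,\lambda^*]$&$(\lambda_*,\lambda^*]^\dagger$&$(\lambda_*,\lambda^*]$\\
$2<p\le4$&$\R$&$(-\infty,\lambda^*]$&$(-\infty,\lambda^*)^\dagger$&$(-\infty,\lambda^*)$\\
$p>4$&$\R$&$\R$&$(-\infty,\lambda^*]$&$(-\infty,\lambda^*]$\\
\bottomrule
\end{tabular}
\end{center}

\begin{remark}
In the two entries marked $\dagger$, which concern finitely many dimensions, we do not decide whether the missing finite endpoint has to be added. We have not computed $n_0$. The entries with $n=2$, $p\ge2$ are the results of \cite{CLZ,CJLZ,GL}, which we recover without using them. The range $0<p<2$ is not treated in those papers.
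\end{remark}

The main step is a sharp bound, including the first correction term, on the exponential integral along concentrating sequences (Proposition \ref{key}). It requires no Euler--Lagrange equation and no symmetry. We show that such a sequence, suitably normalized, is a truncated Green function plus a bounded remainder. An exact duality identity then reduces the bound to the logarithmic Hardy--Littlewood--Sobolev inequality. That inequality is also used for concentration levels in dimension one in \cite{LW}. The description of the thresholds by quotients appears in \cite{GL}, and the Babenko--Beckner inequality is applied to vanishing in \cite{CLZ,GL}.

Section 2 contains the basic inequalities, the test functions and a compactness lemma. Section 3 treats $p>2$. Section 4 treats $p\le2$ and the remaining endpoints. Proposition \ref{key} is proved in Sections 5 and 6. The letters $C,c$ stand for positive constants that may depend on $n$ and $p$, unless they are called absolute.

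\section{Preliminary results}

We use the function $v=\sqrt{\beta_n}\,u$ and the measure $dm=dx/\beta_n$. Integrals in $x$, convolutions and probability densities refer to $m$. Put $\hat v(\xi)=\int e^{-ix\cdot\xi}v\,dm$. The inversion and Plancherel formulas hold with $d\hat m=d\xi/|B_1|$, and $\rho=|\xi|^n$ maps $\hat m$ to Lebesgue measure on $(0,\infty)$. Set
\[
K(v)=\int\rho|\hat v|^2d\hat m,\quad N_q(v)=\int|v|^q,\quad M=N_2,\quad J(v)=\int\bigl(e^{v^2}-1-v^2\bigr).
\]
Then $\|v\|^2:=K(v)+M(v)=\|u\|_H^2$, and $\langle\cdot,\cdot\rangle$ is the associated inner product. We write
\[
\Sigma=\{\|v\|=1\},\qquad \ell=\lambda\beta_n^{-p/2},\qquad F=M+J-\ell N_p,\qquad \cS=\sup_\Sigma F,
\]
and $\delta=d_n/\beta_n$, $\sigma=\sigma_n$, $b=\frac12\beta_n\cB_n=\sup N_4/(2KM)$. Note that
\begin{equation}\label{delta}
\delta>1\ \text{ for }n=1,\qquad \delta<1\ \text{ for }n\ge2 .
\end{equation}
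For $n\le2$ this is read off from $d_1,d_2$. For $n\ge3$, the bounds $\psi(n)<\log n$ and $n!\ge n^{n/2}$ give $\delta<2e^{-n\gamma/2}<1$.

Dilations preserve $K$. So each $v\ne0$ with $K(v)<1$ has a dilate $\bar v\in\Sigma$, and for any integrand $\Theta$,
\begin{equation}\label{dil}
\int\Theta(v)=\frac{M(v)}{1-K(v)}\int\Theta(\bar v).
\end{equation}
Any $f\neq0$ can be multiplied by a constant and dilated so that $K(f)=M(f)=1$. For such $f$ and $0<t<1$, let $f_t\in\Sigma$ be the dilate of $\sqrt t f$. Then
\begin{equation}\label{ft}
K(f_t)=t,\quad N_q(f_t)=(1-t)t^{\frac q2-1}N_q(f),\quad J(f_t)=(1-t)\sum_{j\ge2}\frac{N_{2j}(f)}{j!}t^{j-1}.
\end{equation}
We use freely the Gagliardo--Nirenberg inequality $N_q\le C_qMK^{q/2-1}$, $q\ge2$. By interpolation, if $N_q\to0$ along a sequence in $\Sigma$ for one $q>2$, then this holds for all $q>2$.

\medskip
The Babenko--Beckner inequality \cite{Be1} states that, for $q\ge2$ and $q'=q/(q-1)$,
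\begin{equation}\label{BB}
\int|f|^qdm\le\Bigl(\frac{q^{q-2}}{(q-1)^{q-1}}\Bigr)^{n/2}\Bigl(\int|\hat f|^{q'}d\hat m\Bigr)^{q-1},
\end{equation}
and likewise with $(f,m)$ and $(\hat f,\hat m)$ interchanged. For $q=6$ the constant is
\[
\tau_0=(1296/3125)^{n/2}.
\]
For $q=4$ and any weight $W(\rho)>0$, H\"older's inequality gives
\begin{equation}\label{BB4}
N_4(f)\le\Bigl(\frac{16}{27}\Bigr)^{n/2}\Bigl(\int W|\hat f|^2d\hat m\Bigr)^2\int_0^\infty W^{-2}d\rho .
\end{equation}
The choice $W=1+\rho$ shows that $b\le2(16/27)^{n/2}$. Together with the test functions $(1+x^2)^{-1}$ on $\R$ and $(1+|x|^2)^{-2}$ on $\R^2$, this yields
\begin{equation}\label{b}
b\ge\tfrac54\quad(n=1),\qquad b\ge\tfrac{15}{14}\quad(n=2),\qquad b<1\quad(n\ge3).
\end{equation}

We next prove \eqref{TMA} in a form that keeps track of the dimension. We need the following case of \cite[Lemma 1]{Ad}. If $a(s,t)\in[0,1]$ is measurable, $\int_t^\infty a(s,t)^2ds\le1$ for all $t>0$, $\varphi\ge0$ and $\int_0^\infty\varphi^2\le1$, then
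\[
\int_0^\infty\exp\Bigl(\Bigl(\int_0^\infty a(s,t)\varphi(s)\,ds\Bigr)^2-t\Bigr)dt
\]
is bounded by an absolute constant. Let $v^*$ be the decreasing rearrangement of $|v|$ on $(0,\infty)$ with respect to $m$.

\begin{lemma}\label{adams}
There are absolute constants $C_0,C_1$ such that every $v\in\Sigma$ satisfies
\begin{gather}
\int_0^{\tau_0}\bigl(\tau e^{v^*(\tau)^2}\bigr)^{1/2}\frac{d\tau}\tau\le C_0\tau_0^{1/2},\label{half}\\
J(v)\le\tfrac12N_4(v)+C_1\tau_0K(v)^2.\label{six}
\end{gather}
\end{lemma}

\begin{proof}
For $\tau=\tau_0e^{-t}$, $t\ge0$, choose nested sets $E_\tau$ of measure $\tau$ on which $|v|\ge v^*(\tau)$. Put $\mu_t=\tau^{-1}\operatorname{sgn}(v)1_{E_\tau}$. Then $|\hat\mu_t|\le1$, and $\int|\hat\mu_t|^6d\hat m\le\tau_0/\tau=e^t$ by \eqref{BB}. Let $a(s,t)$ and $e^{-s}\varphi(s)$ be the quadratic means of $|\hat\mu_t|$ and $|\hat v|$ on the sphere $\{1+\rho=e^s\}$. Then $a\le1$, $\int_0^\infty\varphi^2=1$, and
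\[
v^*(\tau)\le\int v\mu_t\le\int_0^\infty a\varphi\,ds,\qquad
\int_t^\infty a^2ds\le\Bigl(\int_0^\infty a^6e^sds\Bigr)^{\frac13}\Bigl(\int_t^\infty e^{-s/2}ds\Bigr)^{\frac23}\le2 .
\]
Adams' lemma, applied to $a(2s,2t)$ and $\sqrt2\varphi(2s)$, gives \eqref{half}. The Cauchy--Schwarz inequality gives $v^*(\tau)^2\le t+2$, that is, $\tau e^{v^*(\tau)^2}\le e^2\tau_0$. Hence $\int_0^{\tau_0}e^{(v^*)^2}d\tau\le eC_0\tau_0$.

Let $\Theta(y)=\sum_{j\ge3}y^{2j}/j!$. On $(\tau_0,\infty)$ we have $(v^*)^2\le2$, so $\Theta(v^*)\le2(v^*)^6$. By \eqref{BB} and H\"older's inequality, $N_6(v)\le\tau_0(\int_0^\infty(1+\rho)^{-3/2}d\rho)^2=4\tau_0$. Thus $\int\Theta(v)\le C\tau_0$ on $\Sigma$ with $C$ absolute. This proves \eqref{six} if $K=K(v)\ge\frac12$. If $K<\frac12$, then \eqref{dil} gives
\[
\int\Theta(v)\le(2K)^3\int\Theta\bigl(v/\sqrt{2K}\bigr)\le(2K)^3C\tau_0\frac MK\le8C\tau_0K^2.\qedhere
\]
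\end{proof}

In particular $J\le CK$ on $\Sigma$, and by \eqref{dil},
\begin{equation}\label{sub}
\int(e^{v^2}-1)\le\frac{CM(v)}{1-K(v)}\qquad\text{if }K(v)<1.
\end{equation}

\medskip
Let $G$ be the Green function, $\hat G=(1+\rho)^{-1}$, and write $G\mu=G*\mu$. Then $\int G^2=1$, $G\in L^q$ for $2\le q<\infty$, and $\langle v,G\mu\rangle=\int v\mu$ for $\mu\in L^2$. The function with transform $(1+|\xi|^2)^{-n/2}$ is $n\mathsf K_0(|x|)$, where $\mathsf K_0$ is the modified Bessel function. The difference $G-n\mathsf K_0(|x|)$ has transform $O((1+|\xi|)^{-n-1})$. It therefore lies in $H^{n/2}$, and is bounded and $\frac12$-H\"older continuous. Its value at $0$ is
\[
\int_0^\infty\bigl((1+\rho)^{-1}-(1+\rho^{2/n})^{-n/2}\bigr)d\rho=\tfrac n2\bigl(\psi(\tfrac n2)-\psi(1)\bigr).
\]
Since $\mathsf K_0(r)=\log(2/r)+\psi(1)+O(r)$ near $0$, we obtain for all $x\ne0$
\begin{equation}\label{G}
\bigl|G(x)-n\log_+\tfrac1{|x|}\bigr|\le C,\qquad \bigl|G(x)+n\log|x|-A\bigr|\le C|x|^{1/4},
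\end{equation}
where $A=n\log2+\frac n2(\psi(\frac n2)+\psi(1))$.

Consider the probability densities $\nu_r(x)=c_nr^n(r^2+|x|^2)^{-n}$, where $c_n=2^{n-1}n!$. Under $\nu_1$ the variable $(1+|x|^2)^{-1}$ has the law $\mathrm{Beta}(\frac n2,\frac n2)$. So $\log(1+|x|^2)$ has mean $h=\psi(n)-\psi(\frac n2)$, and
\begin{equation}\label{z0}
z_0(x)=\tfrac n2\bigl(h-\log(1+|x|^2)\bigr)\quad\text{satisfies}\quad\int z_0\nu_1=0,\quad\int z_0^2\nu_1=\sigma .
\end{equation}
We also have
\begin{equation}\label{pot}
\delta c_n=e^{A+nh/2},\qquad \int\log|x-y|\,\nu_r(y)\,dm(y)=\tfrac12\log(r^2+|x|^2).
\end{equation}
In the second identity the two sides differ by a constant by stereographic projection, and they agree at $x=0$ by inversion.

The logarithmic Hardy--Littlewood--Sobolev inequality of Carlen and Loss \cite{CL} and Beckner \cite{Be2} takes the following form. If $\nu$ is a probability density with $\nu\log\nu$ and $\nu\log(1+|x|)$ integrable, then
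\[
\cD(\nu):=\int\nu\log\nu+n\iint\log|x-y|\,\nu(x)\nu(y)+\tfrac n2h-\log c_n\ge0,
\]
with equality exactly for the translates of the $\nu_r$. The deficit $\cD$ is dilation invariant. If $\nu\in L^2$ is supported in $B_R$, then \eqref{G} and \eqref{pot} give
\begin{equation}\label{HLS}
\|G\nu\|^2-\int\nu\log\nu=\log\delta-\cD(\nu)+O(R^{1/4}).
\end{equation}

\begin{lemma}\label{test}
\begin{enumerate}
\item For small $r>0$ there are $v_r\in\Sigma$ and $L=L(r)$, with $L\to\infty$ as $r\to0$, such that
\[
M(v_r)\le1/L,\qquad N_q(v_r)\le C_qL^{-q/2}\quad(q\ge2),\qquad J(v_r)>\delta(1+\sigma/L).
\]
\item If $0<p<2$, there is a sequence in $\Sigma$ along which $N_p\to0$ and $\liminf J\ge\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $w=G\nu_r$, $L=\|w\|^2$ and $v_r=w/\sqrt L$. The bounds on $M$ and $N_q$ follow from $N_q(w)\le N_q(G)$. By \eqref{G} and \eqref{pot},
\[
w=A-\tfrac n2\log(r^2+|x|^2)+O(r^{\frac14}+|x|^{\frac14}),\qquad L=\int w\nu_r=A-n\log r-\tfrac n2h+O(r^{\frac14}).
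\]
On $D=B_{\sqrt r}$ the function $z=w-L$ thus satisfies $z=z_0(x/r)+O(r^{1/8})$ and $e^{L+2z}=\delta\nu_r(1+O(r^{1/8}))$. Moreover $v_r^2=L+2z+z^2/L$, and $\int_D(1+v_r^2)=O(Lr^{n/2})$. Using \eqref{z0} and $\int z_0^4\nu_1\ge\sigma^2$, we get
\[
J(v_r)\ge\int_De^{L+2z}\Bigl(1+\frac{z^2}L+\frac{z^4}{2L^2}\Bigr)-Cr^{\frac18}\ge\delta\Bigl(1+\frac\sigma L+\frac{\sigma^2}{2L^2}\Bigr)-Cr^{\frac18}.
\]
Since $r^{1/8}=o(L^{-2})$, this proves (1).

(2) Fix $\varepsilon>0$. The function $\mathsf K_0(|x|)$ is smooth away from $0$ and decays exponentially with all derivatives, and $C_c^\infty$ is dense in $H^{n/2}$. Hence there is a compactly supported $G_\varepsilon\in L^2$ with $\|G-G_\varepsilon\|\le\varepsilon$. Let $\nu$ be the normalized restriction of $\nu_r$ to $D$, and put $w=G_\varepsilon*\nu$, $v=w/\|w\|$. Then $\|w-G\nu\|\le\varepsilon$. As $r\to0$ we have $\cD(\nu)\to0$ and $\|w\|\to\infty$, so $M(v)\to0$. The supports are bounded, so also $N_p(v)\to0$.

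The distance from $G\nu$ to $\R v$ is at most $\varepsilon$, whence $(\int v\nu)^2\ge\|G\nu\|^2-\varepsilon^2$. By Jensen's inequality and \eqref{HLS},
\[
\log\int_De^{v^2}\ge\int v^2\nu-\int\nu\log\nu\ge\log\delta-\varepsilon^2-o(1).
\]
Thus $\liminf J(v)\ge\delta e^{-\varepsilon^2}$, and a diagonal sequence proves (2).
\end{proof}

The next result shows that the term $\delta\sigma/L$ in Lemma \ref{test} is optimal. Its proof, in Sections 5 and 6, uses only the material above.

\begin{proposition}\label{key}
Let $v_k\in\Sigma$ satisfy $M(v_k)\to0$ and $\liminf J(v_k)\ge\delta$. Then
\[
J(v_k)\le\delta+(\delta\sigma+o(1))M(v_k),
\]
and $M(v_k)/N_p(v_k)\to0$ for every $0<p<2$. In particular, $\limsup J\le\delta$ along every sequence in $\Sigma$ with $M\to0$.
\end{proposition}

Define the vanishing level by $\cS_0=1$ for $p>2$, $\cS_0=1-\ell$ for $p=2$, and $\cS_0=-\infty$ for $p<2$. Lemma \ref{test}, and \eqref{ft} with $t\to0$, show that
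\begin{equation}\label{levels}
\cS\ge\max\{\delta,\cS_0\}>0 .
\end{equation}
By \eqref{dil} we have $F(v)<\cS$ when $\|v\|<1$. Hence $S_n(\lambda,p)=\beta_n\cS$, and one supremum is attained exactly when the other is.

\begin{lemma}\label{comp}
Let $v_k\in\Sigma$ and $K(v_k)\to t$.
\begin{enumerate}
\item If $t<1$ and $N_4(v_k)\to0$, then $J(v_k)\to0$.
\item If $0<t<1$ and $F(v_k)\to\cS$, then $\cS$ is attained.
\end{enumerate}
Moreover, $\cS$ is attained whenever $\cS>\max\{\delta,\cS_0\}$.
\end{lemma}

\begin{proof}
Let $t<1$, and fix $1<a_1<a<2$ with $at<1$. By \eqref{sub}, $\int(e^{av_k^2}-1)\le C$ for large $k$. Assertion (1) follows from H\"older's inequality and
\[
e^{y^2}-1-y^2\le y^4e^{y^2}\le y^4+y^4(e^{ay^2}-1)^{1/a}.
\]

(2) If $p<2$, then $N_p(v_k)$ is bounded because $\ell>0$. Suppose that $N_4(v_k)\to0$ along a subsequence. For $p\ge2$ we get $\cS=(1-t)\cS_0$, contrary to \eqref{levels}. For $p<2$, interpolation gives $M(v_k)\to0$, contrary to $t<1$. Hence $N_4(v_k)\ge c$.

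Take an even Schwartz function $\chi$ with $0\le\hat\chi\le1$ and $\hat\chi=1$ on $B_R$. Then $N_4(v_k-\chi*v_k)\le CR^{-n}$. For a large fixed $R$ this gives $\|\chi*v_k\|_\infty^2\ge N_4(\chi*v_k)\ge c$. After translating and passing to a subsequence, $v_k\to v\ne0$ weakly and almost everywhere. Put $w_k=v_k-v$. Then $K(w_k)\to t-K(v)$ and $M(w_k)\to1-t-M(v)$.

We have $|e^{v_k^2}-e^{w_k^2}|\le2|v|(|v_k|e^{v_k^2}+|w_k|e^{w_k^2})$ and $|y|e^{y^2}\le C|y|+C(e^{ay^2}-1)^{1/a_1}$. With \eqref{sub} it follows that, for every measurable set $E$,
\[
\int_E|e^{v_k^2}-e^{w_k^2}|\le C\|v\|_{L^2(E)}+C\|v\|_{L^{a_1/(a_1-1)}(E)} .
\]
By Vitali's theorem $e^{v_k^2}-e^{w_k^2}\to e^{v^2}-1$ in $L^1$. The Brezis--Lieb lemma \cite{BL}, valid for all $p>0$, gives $N_p(v_k)-N_p(w_k)\to N_p(v)$. Using \eqref{dil} for $w_k$, we obtain
\[
\cS=F(v)+\lim F(w_k)\le F(v)+\cS\,\frac{1-t-M(v)}{1-t}.
\]
So $F(v)\ge\cS M(v)/(1-t)\ge\cS M(v)/(1-K(v))$, and $\bar v$ is an extremal.

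For the last assertion take a maximizing sequence with $K(v_k)\to t$. If $t=1$, Proposition \ref{key} gives $\cS\le\delta$. If $t=0$, then $N_4(v_k)\to0$. As above, this gives $\cS=\cS_0$ for $p\ge2$ and is impossible for $p<2$. Hence (2) applies.
\end{proof}

\section{The effect of the perturbation for $p>2$}

In the next two lemmas $n\ge2$ and $p>2$. On $\Sigma$ define
\[
Q=\frac{J-K}{N_p},\qquad \ell^*=\sup_\Sigma Q,\qquad Q_0=\limsup_{v\in\Sigma,\ K(v)\to0}Q(v).
\]
Then
\begin{equation}\label{FQ}
F-1=N_p\,(Q-\ell).
\end{equation}

\begin{lemma}\label{Q0}
We have $Q_0=0$ for $2<p<4$, and $Q_0=\frac12-\frac1{2b}$ for $p=4$. For $p>4$ we have $Q_0=+\infty$ if $n=2$, and $Q_0=-\infty$ if $n\ge3$.
\end{lemma}

\begin{proof}
The lower bounds follow from \eqref{ft}, with $\frac12N_4(f)$ close to $b$, and from \eqref{b}. For the upper bounds let $K$ be small.

Let $p<4$ and $Q>0$. Then \eqref{six} gives $N_4\ge K$. Since $N_4^{6-p}\le N_p^2N_6^{4-p}$ and $N_6\le CK^2$, we get $N_p\ge cK^{p/2-1}$. Thus $Q\le CK^{2-p/2}\to0$.

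If $p=4$, then \eqref{six} and $N_4\le2bK$ give $Q\le\frac12-(1-CK)/(2b)$.

If $p>4$ and $n\ge3$, then $J-K\le(b-1)K+CK^2\le-cK$. Hence $Q\le-cK^{2-p/2}\to-\infty$.
\end{proof}

\begin{lemma}\label{end}
If $\ell^*>Q_0$, then $\ell^*$ is finite and $\cS$ is attained for $\ell=\ell^*$.
\end{lemma}

\begin{proof}
Take $v_k\in\Sigma$ with $Q(v_k)\to\ell^*$ and $K(v_k)\to t$. By assumption $t>0$. If $t=1$, then $N_p\to0$ and $\limsup(J-K)\le\delta-1<0$ by Proposition \ref{key} and \eqref{delta}. This would force $Q\to-\infty$, so $t<1$. If $N_p\to0$ along a subsequence, then $J\to0$ by Lemma \ref{comp}(1), and again $Q\to-\infty$. Hence $c\le N_p(v_k)\le C$, and $\ell^*$ is finite. For $\ell=\ell^*$, \eqref{FQ} gives $F(v_k)\to1=\cS$, and Lemma \ref{comp}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
If $n=1$, then for every $\ell$ and small $r$,
\[
F(v_r)\ge\delta+\delta\sigma/L-C|\ell|L^{-p/2}>\delta>1 .
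\]
So $\cS$ is attained by Lemma \ref{comp}.

Let $n\ge2$. For $\ell<\ell^*$ we have $\cS>1>\delta$, and $\cS$ is attained. For $\ell>\ell^*$ we have $F<1$ on $\Sigma$, so $\cS=1$ is not attained. By Lemmas \ref{Q0} and \ref{end}, $\ell^*=+\infty$ exactly when $n=2$ and $p>4$. The same lemmas give attainment at $\ell^*$ when $n\ge3$ and $p>4$.

Finally let $p<4$, so that $\ell^*\ge Q_0=0$. If $\ell^*>0$, then $\cS$ is attained both at $\ell^*$, by Lemma \ref{end}, and at $0$. If $\ell^*=0$, the problem at $\ell^*$ is \eqref{TMA} itself.
\end{proof}

\section{The effect of the perturbation for $p\le2$, and the remaining endpoints}

\begin{proof}[Proof of Theorem \ref{T2}]
(1) For $p=2$ put
\[
\ell_*=1-\sup_\Sigma\frac JK,\qquad \ell^*=1+\sup_\Sigma\frac{J-\delta}M .
\]
On $\Sigma$ we have
\begin{equation}\label{two}
F-(1-\ell)=K\Bigl(\frac JK-1+\ell\Bigr),\qquad F-\delta=M\Bigl(1+\frac{J-\delta}M-\ell\Bigr).
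\end{equation}
By \eqref{six} and \eqref{ft}, $-\infty<\ell_*\le1-b$. By Lemma \ref{test}, $\ell^*>1+\delta\sigma$.

Take a maximizing sequence for $(J-\delta)/M$ with $K\to t$. Eventually $J>\delta$, so $t>0$. Since $\ell^*-1>\delta\sigma$, Proposition \ref{key} excludes $t=1$. Thus $\ell^*$ is finite. For $\ell=\ell^*$ we have $F\to\delta=\cS$ along this sequence, and Lemma \ref{comp}(2) gives an extremal.

For $\ell_*<\ell<\ell^*$, \eqref{two} shows that $\cS>\max\{\delta,1-\ell\}$, so $\cS$ is attained. For $\ell<\ell_*$ we have $F<1-\ell$ on $\Sigma$, and for $\ell>\ell^*$ we have $F<\delta$ on $\Sigma$. In view of \eqref{levels}, this gives the stated values and nonattainment.

(2) For $0<p<2$ put
\[
\ell^*=\sup_{\Sigma\cap L^p}\frac{M+J-\delta}{N_p}.
\]
Some element of $\Sigma$ has $J>\delta$. By density and Fatou's lemma, so does some element of $\Sigma\cap C_c^\infty$. Hence $\ell^*>0$.

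Take a maximizing sequence for this quotient with $K\to t$. Along it $N_p$ is bounded and $M+J>\delta$, from some index on. If $t=0$, then $N_4\to0$, and interpolation gives the contradiction $M\to0$. If $t=1$, then by Proposition \ref{key} the quotient is at most $CM/N_p\to0$, which is again a contradiction. So $0<t<1$. Interpolation now gives $N_p\ge c$, and $\ell^*$ is finite. For $\ell=\ell^*$ we have $F\to\delta=\cS$, and Lemma \ref{comp}(2) applies. For $0<\ell<\ell^*$ we have $\cS>\delta$, so $\cS$ is attained. For $\ell>\ell^*$ we have $F<\delta=\cS$ on $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
\emph{Large dimensions.} Testing with a Gaussian and using Stirling's formula, we find
\[
b\ge2^{\frac n2-2}\,n\,\frac{\Gamma(n/2)^2}{\Gamma(n)}=(1+o(1))\sqrt{\frac{\pi n}2}\;2^{-n/2}.
\]
Since $1296/3125<1/2$, there is $n_0\ge3$ such that $C_1\tau_0<b<1$ for $n\ge n_0$. For these $n$, \eqref{six} and $N_4\le2bKM$ give, on $\Sigma$,
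\[
J<bKM+bK^2=bK,\qquad J-K<\tfrac12N_4-KM\le\bigl(\tfrac12-\tfrac1{2b}\bigr)N_4 .
\]
Hence $\ell_*=1-b$, and by \eqref{two} there is no extremal at $\ell_*$. For $2<p\le4$ we get $Q<Q_0$ on $\Sigma$. So $\ell^*=Q_0$, and by \eqref{FQ} there is no extremal at $\ell^*$. The stated values follow from $\lambda=\ell\beta_n^{p/2}$.

\emph{Dimensions $n\le2$.} The case $n=2$ is due to Guo and Liu \cite{GL}, who also estimate a sixth moment. The constant $b$ is attained \cite{We,FL}. Let $U$ be an optimizer with $K(U)=M(U)=1$, so that $(-\Delta)^{n/2}U+U=U^3/b$. With $\kappa=\int\rho^2|\hat U|^2d\hat m$, this equation gives
\[
\alpha:=\tfrac16N_6(U)=\tfrac16b^2(3+\kappa).
\]
Inequality \eqref{BB4} with $W=1+\rho^2/(3\kappa)$ reads $2b\le(\frac{16}{27})^{n/2}\cdot\frac{16}9\cdot\frac\pi4\sqrt{3\kappa}$. Therefore
\[
\kappa\ge\frac{27}{4\pi^2}\Bigl(\frac{27}{16}\Bigr)^nb^2>\begin{cases}1.153\,b^2,&n=1,\\1.945\,b^2,&n=2.\end{cases}
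\]
By \eqref{ft}, $J(U_t)\ge(1-t)(bt+\alpha t^2)$.

We claim that $\sup_\Sigma J/K>b$. Taking $t$ small, we see that this holds if $\alpha>b$, that is, if $b(3+\kappa)>6$. For $n=1$ we have $b\ge\frac54$ and $\kappa>\frac95$, which suffices. For $n=2$ and $b\ge\frac{10}9$ we have $\kappa>\frac{12}5$, which suffices too. For $n=2$ and $b<\frac{10}9$, take $f=\sqrt8e^{-|x|}$ and $t=\frac35$ in \eqref{ft}. Then
\[
\frac{J(f_t)}{t}\ge\frac25\sum_{j=2}^9\frac{8^{j-1}}{j!\,j^2}\Bigl(\frac35\Bigr)^{j-2}>\frac25\cdot2.78>\frac{10}9>b .
\]
The claim follows.

Now take a maximizing sequence for $J/K$ with $K\to t$. The claim and \eqref{six} exclude $t=0$. Proposition \ref{key} excludes $t=1$, because $\sup J/K\ge\sup J>\delta$. By \eqref{two} and Lemma \ref{comp}(2), $\cS$ is attained at $\ell_*$.

Finally let $n=2$ and $2<p\le4$. By Lemma \ref{end} it is enough to show that $\ell^*>Q_0$. For $p<4$ this follows from $b>1$, since $Q(U_t)>0$ for small $t$. For $p=4$, the bound $b\ge\frac{15}{14}$ gives $\kappa>2.23$ and $\alpha>\frac{225}{196}\cdot\frac{5.23}6>1$. Hence, at $U_t$ with $t$ small,
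\[
J-K-Q_0N_4\ge t^2\bigl((1-t)\alpha-1\bigr)>0.\qedhere
\]
\end{proof}

\section{Asymptotic behavior of concentrating sequences}

Let $v=v_k$ be as in Proposition \ref{key}. We omit the index $k$ and take it large. All constants are independent of $k$.

Let $\eta_R$ be the uniform probability density on $B_R$. By \eqref{G}, uniformly for $0<R,R'\le1$,
\begin{equation}\label{eta}
G\eta_R(x)=n\log_+\frac1{\max\{|x|,R\}}+O(1),\qquad\langle G\eta_R,G\eta_{R'}\rangle=n\log\frac1{\max\{R,R'\}}+O(1).
\end{equation}

\begin{lemma}\label{shape}
There are numbers $L\to\infty$ with the following property. Put $r=e^{-L/n}$ and $g=G\eta_r$. After a translation and possibly a change of sign of $v$,
\[
w:=\sqrt L\,v=g+\phi,\qquad\|\phi\|\le C,\qquad\Bigl|\int\phi\eta_r\Bigr|\le C .
\]
\end{lemma}

\begin{proof}
For $\tau\ge M=M(v)$ we have $v^*(\tau)\le1$, and $e^{y^2}-1-y^2\le y^2$ for $|y|\le1$. So by \eqref{half},
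\[
\tfrac12\delta\le J(v)-M\le\int_0^Me^{(v^*)^2}d\tau\le C\sup_{\tau\le M}\bigl(\tau e^{v^*(\tau)^2}\bigr)^{1/2}.
\]
Hence $v^*(\tau)^2\ge\log(1/\tau)-C$ for some $\tau\le M$. Define $L$ by $e^{-L}=\tau/2$. After a change of sign if necessary, $v\ge\sqrt{L-C}$ on a set $E$ of measure $e^{-L}$. Put
\[
\mu=e^L1_E,\qquad T(x)=\min\{L,\,n\log_+(|x|/r)\}.
\]
Then $g=L-T+O(1)$ and $\|g\|^2=L+O(1)$ by \eqref{eta}. By \eqref{G}, $G\le L-T+n\log_+(r/|x|)+C$. Since $\mu\le r^{-n}$, the convolution of $\mu$ with $\log_+(r/|x|)$ is bounded. Therefore
\[
L-C\le\Bigl(\int v\mu\Bigr)^2\le\|G\mu\|^2\le L+C-\iint T(x-y)\mu(x)\mu(y).
\]
The double integral is thus bounded, and we can choose the origin so that $\int T\mu\le C$. Then
\[
\langle g,G\mu\rangle=\int g\mu\ge L-C,\qquad\langle w,G\mu\rangle=\int w\mu\ge L-C .
\]
The squared norms of $g$, $w$ and $G\mu$ are at most $L+C$. Hence $\|g-G\mu\|$ and $\|w-G\mu\|$ are bounded, and so is $\|\phi\|$. The last estimate follows from $L=\|g\|^2+2\int\phi\eta_r+\|\phi\|^2$.
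\end{proof}

Put $z=w-L$, so that $v^2=L+2z+z^2/L$. Let $D=B_{\sqrt r}$, $\tilde D=B_{1/\sqrt r}$ and $\tilde z(y)=z(ry)$.

\begin{lemma}\label{bounds}
A subsequence of $\tilde z$ converges almost everywhere to a finite function $z_\infty$. Moreover,
\begin{gather}
\int_Dz^4e^{v^2}\le C,\qquad\int_{\R^n\setminus D}w^4e^{v^2}\le C,\label{inout}\\
\int_{\tilde D}(1+|y|)^{n/2}(1+\tilde z^4)\bigl(e^{2\tilde z}+e^{6\tilde z}\bigr)\le C.\label{tight}
\end{gather}
\end{lemma}

\begin{proof}
Write $\phi_R=\int\phi\eta_R$. For $R>0$ split $\phi(R\,\cdot)$ into its parts with frequencies $|\xi|\le1$ and $|\xi|>1$. The first has Lipschitz constant at most $CK(\phi)^{1/2}$, because $|\xi|^{2-n}$ is integrable on $B_1$. The second has squared norm at most $2K(\phi)$. By \eqref{sub} it follows that
\begin{equation}\label{local}
\int_{B_R}e^{c|\phi-\phi_R|^2}\le CR^n .
\end{equation}
Since $|\phi_r|\le C$, the same splitting shows that $\phi(r\,\cdot)$ is precompact in $L^2_{\rm loc}$. By \eqref{G}, $g(ry)-L\to A-n\int\log|y-y'|\,\eta_1(y')\,dm(y')$. This proves the first assertion.

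Let $r\le R\le1$ and $T_R=n\log(R/r)$. By \eqref{eta}, $\|G\eta_R-G\eta_r\|^2=T_R+O(1)$ and $\|G\eta_R\|^2=L-T_R+O(1)$. Pairing these two functions with $\phi$, we get
\begin{equation}\label{mean}
|\phi_R|\le C\sqrt{1+\min\{T_R,L-T_R\}}.
\end{equation}
For integers $0\le j\le L$ put $j_*=\min\{j,L-j\}$ and $\Omega_j=\{x\in B_1:j\le T(x)<j+1\}$. Then $\Omega_j\subset B_R$ with $R=\min\{1,re^{(j+1)/n}\}$. On $\Omega_j$ write
\[
w=L-j+\zeta,\qquad z=-j+\zeta .
\]
By \eqref{mean}, $|\zeta|\le C\sqrt{1+j_*}+|\phi-\phi_R|$. So \eqref{local} gives, for each fixed $a>0$,
\begin{equation}\label{shell}
\int_{\Omega_j}e^{a|\zeta|+\zeta^2/L}\le C_ae^{j-L+C_a\sqrt{j_*}}.
\end{equation}
Since $j(L-j)/L\ge j_*/2$, on $\Omega_j$ we have
\[
v^2=\frac{(L-j+\zeta)^2}L\le L-j-\frac{j_*}2+2|\zeta|+\frac{\zeta^2}L .
\]
On $\Omega_j\cap D$ we have $j=j_*$ and $|z|\le j_*+|\zeta|$. On $\Omega_j\setminus D$ we have $j\ge L/2-1$ and $|w|\le j_*+2+|\zeta|$. By \eqref{shell}, the integrals $\int_Dz^4e^{v^2}$ and $\int_{B_1\setminus D}w^4e^{v^2}$ are at most
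\[
C\sum_j(1+j_*^4)e^{-j_*/2+C\sqrt{j_*}}\le C.
\]
In the same way, the integral in \eqref{tight} is at most $C\sum_je^{j/2}(1+j^4)e^{-2j}e^{j+C\sqrt j}\le C$.

Outside $B_1$ we have $|g|\le C$, so $v^2\le1+2\phi^2/L$. Also $w=g+\phi$ is bounded in $L^4$ and in $L^8$. By \eqref{sub},
\[
\int_{\R^n\setminus B_1}w^4e^{v^2}\le eN_4(w)+eN_8(w)^{1/2}\Bigl(\int\bigl(e^{4\phi^2/L}-1\bigr)\Bigr)^{1/2}\le C.\qedhere
\]
\end{proof}

\section{Refined estimate for the exponential term}

We keep the notation of Section 5 and put
\[
Z=\int_De^{L+2z}=\int_{\tilde D}e^{2\tilde z},\qquad\nu=Z^{-1}e^{L+2z}1_D .
\]
Then $\nu$ is a probability density, and $\nu\in L^2$ by \eqref{tight}.

\begin{lemma}\label{dual}
We have
\[
\log Z=\log\delta-\cD(\nu)-\|w-G\nu\|^2+O(r^{1/8}),\qquad\|w-G\nu\|^2\ge\frac1L\Bigl(\int z\nu\Bigr)^2 .
\]
\end{lemma}

\begin{proof}
On $D$ we have $\log\nu=2w-L-\log Z$. Integrating against $\nu$ and using $L=\|w\|^2$, we find
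\[
\log Z=2\langle w,G\nu\rangle-\|w\|^2-\int\nu\log\nu=\|G\nu\|^2-\int\nu\log\nu-\|w-G\nu\|^2 .
\]
Now \eqref{HLS} gives the first formula. The second follows from $\langle G\nu-w,w\rangle=\int z\nu$ and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
It suffices to prove the conclusions along a subsequence of any given subsequence. We may therefore assume that $\tilde z\to z_\infty$ almost everywhere. By \eqref{tight} and Vitali's theorem, $\tilde z^{\,i}e^{2\tilde z}1_{\tilde D}\to z_\infty^ie^{2z_\infty}$ in $L^1$ for $i=0,1,2$. For $i=0$ the convergence also holds in $L^2$, and in $L^1$ with the weight $\log(2+|y|)$.

Consequently $Z\to Z_\infty\in(0,\infty)$, and $\nu_\infty=e^{2z_\infty}/Z_\infty$ is a probability density. The moments $\int z\nu$ and $\int z^2\nu$ converge to those of $z_\infty$ under $\nu_\infty$. Also $\cD(\nu)\to\cD(\nu_\infty)$. For this we use the dilation invariance of $\cD$ and the bound
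\[
\bigl|\log|x-y|\bigr|\le\log_+\frac1{|x-y|}+\log(2+|x|)+\log(2+|y|),
\]
whose first term is the kernel of a bounded operator on $L^2$.

We apply $e^{v^2}-1-v^2\le L^{-2}w^4e^{v^2}$ outside $D$, and $e^s\le1+s+s^2e^s$ with $s=z^2/L$ inside $D$. By \eqref{inout},
\begin{equation}\label{JZ}
J(v)\le Z\Bigl(1+\frac1L\int z^2\nu\Bigr)+\frac C{L^2}.
\end{equation}
Since $\liminf J(v)\ge\delta$, we get $Z_\infty\ge\delta$. As $\cD\ge0$, Lemma \ref{dual} forces
\begin{equation}\label{zero}
\cD(\nu_\infty)=0,\qquad\|w-G\nu\|\to0 .
\end{equation}

By the first relation, $\nu_\infty$ is a translate of a dilate of $\nu_1$. So $z_\infty$ differs by a constant from the corresponding translate and dilate of $z_0$. By \eqref{z0},
\[
V:=\int z^2\nu-\Bigl(\int z\nu\Bigr)^2\longrightarrow\sigma .
\]
Inserting both parts of Lemma \ref{dual} into \eqref{JZ}, and using $r^{1/8}=O(L^{-2})$, we obtain
\begin{equation}\label{final}
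J(v)\le\delta e^{V/L}+\frac C{L^2}=\delta+\frac{\delta\sigma+o(1)}L .
\end{equation}

The supports of $\nu$ shrink to the origin, so $G\nu\to G$ in $L^2$. By \eqref{zero}, $w\to G$ in $L^2$. Hence $LM(v)=\int w^2\to\int G^2=1$, and \eqref{final} is the required bound for $J$. Finally, Fatou's lemma gives $\liminf L^{p/2}N_p(v)\ge\int|G|^p>0$. For $0<p<2$ it follows that $M(v)/N_p(v)\le CL^{p/2-1}\to0$.
\end{proof}

\end{document}
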